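\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
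\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\title{Regularity and sparsity for regularised optimal transport\\ with general costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal transport with entropic or $L^p$ regularisation for general costs, on Euclidean domains and on closed Riemannian manifolds. Near every interior or boundary point at which the unregularised problem is regular, the regularised plan concentrates within distance $R_c=\e^{2/(d(p-1)+2)}$ of the optimal map. For $p>1$ its conditional supports are comparable to balls of radius $R_c$, and for $p\le2$ we obtain Hessian bounds independent of $\e$. No convexity or curvature condition is needed, and the optimal map may be discontinuous elsewhere. For H\"older densities, these results apply on an open set of full measure on every closed manifold.

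Under the Ma--Trudinger--Wang condition we also treat densities that are only bounded above and below. In the interior, the regularised potentials lie within $O(R_c^2)$ of exact Kantorovich potentials for comparable marginals. This gives sharp sparsity at every interior point, as well as uniform H\"older estimates, for which the condition is necessary.
\end{abstract}

\section{Introduction}
We consider the regularised transport problem
\begin{equation}\tag{ROT}\label{ROT}
\min_{\pi\in\Pi(\lambda,\mu)}\int c\dd\pi+\e^2\int h_p\Big(\frac{\mathrm d\pi}{\mathrm dP}\Big)\dd P,\qquad P=\lambda\otimes\mu,
\end{equation}
where $h_1(z)=z\log z$ and $h_p(z)=(z^p-1)/(p-1)$ for $1<p<\infty$. The marginals are probability measures with supports $\Omega_0,\Omega_1$. Their densities, denoted by the same letters, satisfy
\begin{equation}\label{dens}
\Lambda^{-1}\le\lambda,\mu\le\Lambda
\end{equation}
on these supports. We work throughout under the following assumption.

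\begin{assumption}\label{A:setting}
One of the following holds.
\begin{itemize}
\item[(E)] $\Omega_0,\Omega_1\subset\R^d$ are closures of bounded connected Lipschitz domains, $c$ is $C^2$ in a neighbourhood of $\Omega_0\times\Omega_1$, and $\det\nabla^2_{xy}c\ne0$ there.
\item[(M)] $\Omega_0=\Omega_1$ is a closed connected Riemannian manifold of dimension $d$, and $c=\frac12\operatorname{dist}^2$.
\end{itemize}
\end{assumption}

Set
\[
R_c:=\e^{\frac2{d(p-1)+2}},\qquad
F(t):=\begin{cases}e^t&\text{if }p=1,\\ \big(\frac{p-1}p\,t_+\big)^{\frac1{p-1}}&\text{if }p>1.\end{cases}
\]
By duality, the minimiser $\pi_\e$ of \eqref{ROT} is described by two potentials $f_\e,g_\e$:
\begin{equation}\label{plan}
\frac{\mathrm d\pi_\e}{\mathrm dP}=R_c^{-d}F\Big(\frac{\xi}{R_c^2}\Big),\qquad \xi(x,y):=f_\e(x)+g_\e(y)-c(x,y).
\end{equation}
For $p>1$ the plan is sparse. We write $\cS_x$ for its conditional support at $x$, that is, the closure of $\{y\in\Omega_1:\xi(x,y)>0\}$. The unregularised problem has Kantorovich potentials $(f_0,g_0)$, unique up to opposite constants, and we denote their duality gap by
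\[
D(x,y):=c(x,y)-f_0(x)-g_0(y)\ge0.
\]

We ask which regularity properties of optimal transport survive regularisation uniformly in $\e$, and how large the sets $\cS_x$ are. For the quadratic cost this has been studied in \cite{GK,GGK,CKX,GN1,GN2}. For a general cost the potentials are not convex. Moreover, the optimal map can be discontinuous even for smooth data \cite{Lo1}, so a general answer has to be local.

\begin{definition}\label{D:reg}
A point $\bar x\in\Omega_0$ is \emph{regular} if there are $\alpha\in(0,1]$, relatively open sets $\cU\subset\Omega_0$ and $\cV\subset\Omega_1$ with $\bar x\in\cU$, and a bijection $T\colon\cU\to\cV$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $x\in\cU$ or $y\in\cV$, then $D(x,y)=0$ exactly when $x\in\cU$ and $y=T(x)$;
\item $T$ and $T^{-1}$ are $C^{1,\alpha}$, the densities are $C^{0,\alpha}$ on $\cU$ and $\cV$, and $\cU\cap\partial\Omega_0$ and $\cV\cap\partial\Omega_1$ are of class $C^{1,\alpha}$ (or empty);
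\item $c$ is $C^{2,\alpha}$ near $(\bar x,T(\bar x))$, with $\det\nabla^2_{xy}c\neq0$ there.
\end{enumerate}
\end{definition}

Our first main result describes \eqref{ROT} on the regular set. On a manifold, derivatives and translations are taken in charts.

\begin{theorem}\label{T:main}
Let $p\in[1,\infty)$ and let $K\subset\Omega_0$ be a compact set of regular points. There are $\e_1,C>0$ such that the following hold for $\e\le\e_1$.
\begin{enumerate}
\item We have $|\nabla f_\e-\nabla f_0|\le CR_c$ a.e.\ near $K$. For all $x\in K$ and $y\in\Omega_1$,
\[
-CR_c^2-C|y-T(x)|^2\le\xi(x,y)\le CR_c^2-C^{-1}|y-T(x)|^2.
\]
\item Let $p>1$ and $x\in K$, and let $y_\e(x)$ maximise $\xi(x,\cdot)$. Then
\[
B(y_\e(x),C^{-1}R_c)\cap\Omega_1\subset\cS_x\subset B(T(x),CR_c).
\]
If $p\le2$, we may replace $y_\e(x)$ by the point $T_\e(x)$ near $T(x)$ defined by $\nabla_xc(x,T_\e(x))=\nabla f_\e(x)$.
\item If $p\in(1,2]$, or if $p=1$ and {\normalfont(E)} holds, then $f_\e$ is $W^{2,\infty}$ near $K$ and
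\[
C^{-1}\id\le\nabla_x^2c(x,T(x))-\nabla^2f_\e(x)\le C\,\id\qquad\text{a.e.\ near }K.
\]
If $p=1$ and {\normalfont(M)} holds, this is true near each point of $K$ after subtracting from $f_\e$ a function with Lipschitz constant at most $e^{-1/(C\e^2)}$.
\end{enumerate}
Furthermore:
\begin{enumerate}[resume]
\item Let $x$ be an interior regular point, let $x_\e\to x$, and let $y_\e$ maximise $\xi(x_\e,\cdot)$. Put $Q=\nabla_y^2D(x,T(x))$ and define $a\in\R$ by $\mu(T(x))\int_{\R^d}F(a-\frac12Q\omega\cdot\omega)\dd\omega=1$. Then, locally uniformly in $\omega\in\R^d$,
\[
R_c^{-2}\,\xi(x_\e,y_\e+R_c\omega)\longrightarrow a-\tfrac12Q\omega\cdot\omega .
\]
For $p>1$, the sets $R_c^{-1}(\cS_{x_\e}-y_\e)$ converge to the ellipsoid $\{Q\omega\cdot\omega\le2a\}$ in Hausdorff distance.
\end{enumerate}
The symmetric statements hold for $g_\e$ on $T(K)$.
\end{theorem}

For $p=1$, part (i) gives two-sided Gaussian bounds for the entropic plan. For $p>1$, part (ii) shows that over $K$ the distance from the support to the graph of $T$ has exact order $R_c$. We stress that the optimal map is not assumed to be continuous away from $K$.

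Recall the hypotheses of the regularity theory for general costs \cite{MTW,TW,FKM1}.

\begin{assumption}\label{A:MTW}
(E) holds with $c\in C^4$. For all $(x,y)\in\Omega_0\times\Omega_1$, the maps $\nabla_xc(x,\cdot)$ and $\nabla_yc(\cdot,y)$ are diffeomorphisms of $\Omega_1$ and $\Omega_0$ onto strongly convex sets. The weak Ma--Trudinger--Wang (MTW) condition holds: if $s\mapsto\nabla_yc(x_s,y_0)$ and $t\mapsto\nabla_xc(x_0,y_t)$ are affine, then at $s=t=0$
\[
\partial_s\partial_t\,c(x_s,y_t)=0\quad\Longrightarrow\quad\partial_s^2\partial_t^2\,c(x_s,y_t)\le0.
\]
\end{assumption}

\begin{corollary}\label{C:main}
Let $\lambda,\mu$ be $C^{0,\alpha}$ on their supports, where $\alpha\in(0,1)$.
\begin{enumerate}
\item Suppose that {\normalfont(M)} holds, or that {\normalfont(E)} holds with $c\in C^{2,\alpha}$ and with $\nabla_xc(x,\cdot)$ and $\nabla_yc(\cdot,y)$ injective. Then Theorem \ref{T:main} applies to every compact subset of an open set of full measure.
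\item Theorem \ref{T:main} applies with $K=\Omega_0$ if Assumption \ref{A:MTW} holds and the cost, the boundaries and the densities are smooth. The same is true for smooth densities on a round sphere or on a product of round spheres.
\end{enumerate}
\end{corollary}

Our second main result requires no regularity of the densities and is not perturbative.

\begin{theorem}\label{T:MTW}
Let $p\in[1,\infty)$ and $\eta\in(0,1]$. Suppose that Assumption \ref{A:MTW} holds and that $\lambda,\mu$ satisfy only \eqref{dens}. For each $\e$ there are measures $\tilde\lambda,\tilde\mu$ of equal mass with
\[
(1+\eta)^{-1}\le\tilde\lambda/\lambda\le1+\eta,\qquad(1+\eta)^{-1}\le\tilde\mu/\mu\le1+\eta,
\]
and Kantorovich potentials $(\tilde f,\tilde g)$ for them, with the following property. Given compact sets $K_i\subset\intr\Omega_i$, there are $\e_1,C,\beta>0$, depending on the densities only through $\Lambda$, such that for $\e\le\e_1$:
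\begin{enumerate}
\item $|f_\e-\tilde f|\le CR_c^2$ on $K_0$ and $|g_\e-\tilde g|\le CR_c^2$ on $K_1$.
\item If $p>1$, then for all $x,x'\in K_0$, $y\in\cS_x$ and $y'\in\cS_{x'}$,
\[
C^{-1}R_c^d\le\mu(\cS_x)\le CR_c^d,\qquad|y-y'|\le C(|x-x'|+R_c)^\beta.
\]
\item $|\nabla f_\e(x)-\nabla f_\e(x')|\le C(|x-x'|+R_c)^\beta$ for a.e.\ $x,x'\in K_0$. If $p<2$, then $\|\nabla f_\e\|_{C^{0,\beta}(K_0)}\le C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Letting $\e\to0$ in (iii) shows that $f_0$ is $C^1$ in the interior. By \cite{Lo1}, this fails for some smooth positive densities whenever the MTW condition is violated. Thus, given the other hypotheses in Assumption \ref{A:MTW}, the MTW condition is necessary and sufficient for (iii).
\end{remark}

The closest earlier results all concern the quadratic cost on $\R^d$. For $p\le2$, interior Hessian bounds are due to Gvalani and Koch \cite{GK}, and sharp interior sparsity is due to Gonz\'alez-Sanz, Gvalani and Koch \cite{GGK}. Cheng, Koch and Xiao \cite{CKX} extend both to the boundary when $T$ is globally bi-$C^{1,\alpha}$. Theorem \ref{T:main} gives their Hessian and support bounds whenever $\{D=0\}$ is the graph of $T$, which is automatic if one of the supports is convex. It also locates the support relative to $T$.

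For $p=2$, $C^{1,\alpha}$ densities and uniformly convex $C^{3,\alpha}$ domains, Gonz\'alez-Sanz and Nutz obtain the rate in (i) \cite{GN1} and the profile in (iv) \cite{GN2}. In that setting they also prove expansions of the potentials and the inclusion $T(x)\in\cS_x$, which we do not address. For general costs, the quantitative results known to us concern integrated quantities such as the optimal value \cite{CPT,EN,MS,NPPT}. We are not aware of an earlier sharp pointwise estimate, or of a Hessian bound uniform in $\e$, at this level of generality.

As in \cite{GK,CKX}, the proof of Theorem \ref{T:main} treats the scales $r\gg R_c$ and $r\simeq R_c$ separately. At large scales we use the idea of harmonic approximation from \cite{GO}; see \cite{OPR} for general costs and \cite{MO} for the boundary. However, we linearise around $T$ itself, using the substitution $y=T(z)$ that also appears in \cite{GN2}. The two marginals and the two boundaries then coincide. After an explicit correction, $f_\e-f_0$ is almost harmonic with a Neumann condition, and no change of coordinates is needed during the iteration. At the scale $R_c$ we adapt the barycentre argument of \cite{GGK,CKX}, with an approximate concavity in place of convexity of the potentials.

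For Theorem \ref{T:MTW} we obtain $(\tilde f,\tilde g)$ from an unbalanced transport problem. Such problems reduce to balanced ones with reweighted marginals, as exploited in \cite{GGV}. If $f_\e-\tilde f$ were much larger than $R_c^2$, its level sets would grow exponentially. This is incompatible with the polynomial growth of sections established in \cite{FKM1}.

The paper is organised as follows. Section \ref{S:prel} fixes notation and recalls facts about sections. Section \ref{S:ROT} contains the basic estimates for \eqref{ROT}, and Section \ref{S:harm} the harmonic approximation and the one-step improvement. Theorem \ref{T:main} and Corollary \ref{C:main} are proved in Section \ref{S:reg}, and Theorem \ref{T:MTW} in Section \ref{S:MTW}.

\section{Preliminaries}\label{S:prel}
\subsection{General notation}
We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The notation $A\ll B$ means that $CA\le B$ for a sufficiently large $C$. Constants may depend on $p$, $\Lambda$, the cost and the domains. In local arguments they may also depend on the compact set considered or on the data in Definition \ref{D:reg}. They never depend on $\e$, which is always assumed to be small. We write $o(1)$ for quantities that tend to zero with $\e$. On a manifold, $|x-x'|$ denotes the distance.

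We usually drop the index from $\pi_\e,f_\e,g_\e$. The conditional measures of $\pi$ are
\[
\pi_x:=R_c^{-d}F(\xi(x,\cdot)/R_c^2)\,\mu,\qquad\pi^y:=R_c^{-d}F(\xi(\cdot,y)/R_c^2)\,\lambda.
\]
For $p=1$ we set $\cS_x=\Omega_1$. We put $G(t):=\int_{-\infty}^tF$.

Under Assumption \ref{A:setting} the cost is Lipschitz and, in charts, jointly semiconcave; see \cite[Chapter 10]{Vi} for (M). Small balls of radius $r$ centred in $\Omega_i$ meet $\Omega_i$ in a set of measure $\simeq r^d$. Hence $\Omega_i$ can be partitioned into Borel sets of diameter $\lesssim R_c$ and measure $\gtrsim R_c^d$, which we call \emph{cells}.

\subsection{Mollifiers}
Fix a radial probability density $\varphi\in C_c^\infty(B(0,1))$ and set $\varphi_t=t^{-d}\varphi(\cdot/t)$. The function $\varphi-\varphi_{1/8}$ is radial with integral zero, so it equals $\Delta\psi$ for some radial $\psi\in C_c^\infty(B(0,1))$. Therefore, for Lipschitz $w$,
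\begin{equation}\label{moll}
\partial_i(w*\varphi_t-w*\varphi_{t/8})(x)=-\int\nabla w\cdot\nabla\zeta,\qquad\zeta:=t^{1-d}(\partial_i\psi)\Big(\frac{x-\cdot}t\Big).
\end{equation}
The function $\zeta$ is supported in $B(x,t)$ and satisfies $|\nabla^2\zeta|\lesssim t^{-d-1}$.

\subsection{Sections under the MTW condition}
The following facts are used only in Section \ref{S:MTW}. They are due to Figalli, Kim and McCann \cite[Theorems 2.1, 5.1, 9.3 and 9.5]{FKM1}. The properties of sections are collected in \cite[Propositions 2.2 and 2.4]{DF2}, including the uniformity of the constants, which follows by compactness.

\begin{proposition}\label{P:sections}
Let Assumption \ref{A:MTW} hold. Let $(\tilde f,\tilde g)$ be Kantorovich potentials for densities on $\Omega_0,\Omega_1$ with values in $[(2\Lambda)^{-1},2\Lambda]$, and put $\tilde D=c-\tilde f-\tilde g$. If $x$ or $y$ is an interior point, then $\tilde D(x,y)=0$ exactly when $y=\tilde T(x)$, where $\tilde T\colon\intr\Omega_0\to\intr\Omega_1$ is a homeomorphism.

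For each compact $Z\subset\intr\Omega_0$ there are $C,\beta,h_0>0$, depending on the densities only through $\Lambda$, such that $\operatorname{dist}(\tilde T(Z),\partial\Omega_1)\ge C^{-1}$ and $\|\tilde T\|_{C^{0,\beta}(Z)}\le C$. For $x\in Z$ and $h\le h_0$, the section $S(x,h):=\{x'\in\Omega_0:\tilde D(x',\tilde T(x))\le h\}$ satisfies
\[
|S(x,h)|\simeq h^{d/2},\qquad S(x,h)\subset B(x,Ch^\beta),\qquad S(x,h)\subset S(x',Ch)\ \text{ for all }x'\in S(x,h).
\]
The same holds with the roles of $\Omega_0$ and $\Omega_1$ exchanged.
\end{proposition}

Set $\delta(x,x'):=\tilde D(x,\tilde T(x'))$. The last inclusion shows that on $Z$
\[
\delta(x,x')\simeq\delta(x',x),\qquad\delta(x,x'')\lesssim\delta(x,x')+\delta(x',x'').
\]
By \cite[Proposition 14.5]{He}, there are $s\in(0,1)$ and a metric $\varrho$ on $Z$ such that
\begin{equation}\label{metric}
\varrho\simeq\delta^s,
\end{equation}
where $s$ and the implicit constants depend only on the constants above.

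\section{Regularised optimal transport}\label{S:ROT}
\subsection{Duality and the potentials}
\begin{proposition}\label{P:basic}
There are potentials $f,g$, Lipschitz uniformly in $\e$, such that \eqref{plan} holds and
\begin{equation}\label{schr}
\pi_x(\Omega_1)=1=\pi^y(\Omega_0)\qquad\text{for all }x\in\Omega_0,\ y\in\Omega_1.
\end{equation}
They satisfy
\begin{equation}\label{comp}
f(x')-f(x)\le\max_{y\in\cS_x}\big(c(x',y)-c(x,y)\big).
\end{equation}
Moreover, set $\cG(x):=R_c^2$ if $p=1$ and $\cG(x):=\frac{p-1}p\int\xi(x,\cdot)\dd\pi_x$ if $p>1$. Then $\cG$ is Lipschitz and
\begin{equation}\label{grad}
\nabla(f-\cG)(x)=\int\nabla_xc(x,y)\dd\pi_x(y)\qquad\text{for a.e.\ }x.
\end{equation}
The symmetric statements hold for $g$.
\end{proposition}

\begin{proof}
The function $F$ is continuous, nondecreasing, unbounded, and strictly increasing where it is positive. Hence, given a continuous $g$, the first equation in \eqref{schr} determines $f$. If \eqref{comp} failed, we would have $\xi(x',\cdot)>\xi(x,\cdot)$ on $\cS_x$, and so $\pi_{x'}(\Omega_1)>1$. In particular $f$ inherits the Lipschitz constant of $c$.

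This choice of $f$ maximises the dual functional
\[
\int f\dd\lambda+\int g\dd\mu-R_c^{2-d}\int G(\xi/R_c^2)\dd P
\]
for the given $g$, and the same holds with the roles exchanged. By the Arzel\`a--Ascoli theorem a maximising pair exists, and it satisfies \eqref{schr}. The right-hand side of \eqref{plan} is then the density of a coupling that satisfies the optimality condition for the convex problem \eqref{ROT}.

Finally, $\cG(x)=R_c^{2-d}\int G(\xi(x,\cdot)/R_c^2)\dd\mu$. Differentiating gives $\nabla\cG=\int\nabla_x\xi\dd\pi_x$, which is \eqref{grad}.
\end{proof}

\subsection{Convergence to optimal transport}
\begin{lemma}\label{L:conv}
Let $\e_n\to0$, and let $\lambda_n,\mu_n$ satisfy \eqref{dens} and converge weakly to $\lambda,\mu$. After adding opposite constants and passing to a subsequence, the potentials converge uniformly to a pair $(f_*,g_*)$ and the plans converge weakly to some $\pi_*\in\Pi(\lambda,\mu)$. Moreover $f_*+g_*\le c$, with equality $\pi_*$-a.e. For fixed marginals, $\|\xi+D\|_\infty=o(1)$.
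\end{lemma}

\begin{proof}
Let $a\in(0,1)$. If $\xi(x,y)\ge2a$, then $\xi(x,\cdot)\ge a$ on a set of measure $\gtrsim a^d$. This contradicts \eqref{schr} for small $\e$. Also,
\[
\pi(\{\xi\le-a\})\le R_c^{-d}F(-a/R_c^2)=o(1).
\]
Together with the Lipschitz bound, these facts give the first assertions.

The last assertion follows from uniqueness of Kantorovich potentials, which we recall. Fix an optimal plan. For almost every $(x,y)$ with respect to it, $f_0$ is differentiable at the interior point $x$, and $c(\cdot,y)-f_0$ has a minimum there. Being semiconcave, $c(\cdot,y)$ is then differentiable at $x$ with gradient $\nabla f_0(x)$. Thus $\nabla f_0$ is determined a.e., and the interior of $\Omega_0$ is connected.
\end{proof}

The next inequality will be used both globally and locally. Let $\varpi:=R_c^{2-d}e^{-D/(4R_c^2)}P$ if $p=1$, and $\varpi:=0$ if $p>1$.

\begin{lemma}\label{L:ptw}
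If $0\le\gamma\lesssim R_c^{-d}P$, then, as measures,
\begin{equation}\label{ptw}
\tfrac12D\,\pi\le(D+\xi)(\pi-\gamma)+(D+CR_c^2)\,\gamma+C\varpi.
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma\le\pi$ on $\{\xi\ge CR_c^2\}$, so $\xi_+\gamma\le\xi_+\pi+CR_c^2\gamma$. We also have $\xi_-\pi\le\frac12D\pi+C\varpi$. Indeed, $\xi_-\pi=0$ if $p>1$, while for $p=1$
\[
\xi_-e^{-\xi_-/R_c^2}\lesssim R_c^2e^{-D/(4R_c^2)}\qquad\text{on }\{\xi_->D/2\}.
\]
Adding the two inequalities and using $\xi_-\gamma\ge0$ gives \eqref{ptw}.
\end{proof}

Estimates of the following type appear in \cite{CPT,EN,MS}. Our proof uses the block approximation and Minty's trick as in \cite{CPT}.

\begin{proposition}\label{P:energy}
We have $\int D\dd\pi\lesssim R_c^2$.
\end{proposition}

\begin{proof}
\step1 The competitor. Let $\pi_0$ be an optimal plan and set
\[
\gamma:=\sum_{I,J}\pi_0(I\times J)\frac{\lambda|_I\otimes\mu|_J}{\lambda(I)\mu(J)},
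\]
where $I,J$ range over the cells of $\Omega_0,\Omega_1$. Then $\gamma\in\Pi(\lambda,\mu)$ and $\gamma\lesssim R_c^{-d}P$. Since $D+\xi$ is the sum of a function of $x$ and a function of $y$, its integral against $\pi-\gamma$ vanishes. By \eqref{ptw}, it suffices to bound $\int D\dd\gamma$ and the mass of $\varpi$ by $CR_c^2$.

\step2 The cost of $\gamma$. Using $c$-transforms, extend $f_0,g_0$ to semiconcave functions near $\Omega_0,\Omega_1$. Let $(x',y')\in\supp\pi_0$ and let $(q,q')$ be a supergradient of $c$ at this point. Then $q$ and $q'$ are supergradients of $f_0$ at $x'$ and of $g_0$ at $y'$. For $(x,y)$ within distance $CR_c$ of $(x',y')$,
\[
D(x,y)\le CR_c^2+\big[f_0(x')+q\cdot(x-x')-f_0(x)\big]+\big[g_0(y')+q'\cdot(y-y')-g_0(y)\big].
\]
The supergradients of a concave function $k$ on $B(x',r)$ form a set of diameter $\lesssim r^{1-d}|\nabla^2k|(B(x',2r))$. This follows by applying Poincar\'e's inequality twice, together with the interior gradient bound for concave functions in terms of the $L^1$ norm. Hence the first bracket is
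\[
\lesssim R_c^2+R_c^{2-d}|\nabla^2f_0|(B(x',CR_c)).
\]
By Fubini's theorem, the integral of this quantity with respect to $\lambda(\mathrm dx')$ is $\lesssim R_c^2$. The second bracket is treated in the same way.

\step3 The mass of $\varpi$. It suffices to show that $P(\{D\le h\})\lesssim h^{d/2}$ for all $h>0$. Any two points of $\{D\le h\}$ satisfy
\begin{equation}\label{mono}
c(x,y)+c(x',y')-c(x,y')-c(x',y)\le2h.
\end{equation}
In case (E), cover $\Omega_0\times\Omega_1$ by finitely many products of small convex sets on which, after a linear change of $y$, $|\nabla^2_{xy}c+\id|\le\frac12$. If two points of such a set satisfy $x+y=x'+y'$, then the left-hand side of \eqref{mono} is at least $\frac12|x-x'|^2$. So each slice of $\{D\le h\}$ on which $x+y$ is constant has diameter $\lesssim h^{1/2}$, and Fubini's theorem gives the claim.

In case (M) we use the shortening argument of \cite[Chapter 8]{Vi}. Fix $t\in(0,1)$ such that $t$ times the diameter is less than half the injectivity radius. Let $b$ and $b'$ be the points at time $t$ on minimising geodesics from $x$ to $y$ and from $x'$ to $y'$. We have
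\[
c(x,y')\le\frac{c(x,b')}t+\frac{c(b',y')}{1-t},
\]
with equality if $x$ is replaced by $x'$, and similarly for $y$ and $b$. Hence $(x,b)$ and $(x',b')$ satisfy \eqref{mono} as well. These pairs lie in a compact set on which $c$ is smooth and non-degenerate, so they form a set of measure $\lesssim h^{d/2}$. Finally, $y=\exp_x(t^{-1}\exp_x^{-1}b)$ is a smooth function of $(x,b)$.
\end{proof}

\subsection{Normalisation near a regular point}\label{SS:norm}
Fix a regular point $\bar x$, and set $u:=f-f_0$ and $v:=g-g_0$, so that
\[
\xi(x,y)=u(x)+v(y)-D(x,y).
\]
Since $D(\cdot,T(x))$ is minimal at $x$, we have $\nabla f_0(x)=\nabla_xc(x,T(x))$ near $\bar x$. Consequently,
\begin{equation}\label{taylor}
\nabla_xD(x,T(z))=\nabla_xc(x,T(z))-\nabla_xc(x,T(x))=A(x)(x-z)+O(|x-z|^{1+\alpha}),
\end{equation}
where $A(x):=-\nabla^2_{xy}c(x,T(x))\nabla T(x)=\nabla_x^2D(x,T(x))$. The matrix $A$ is $C^{0,\alpha}$, symmetric, nonnegative and invertible, hence positive definite. In the same way, $|\nabla_yD(x,T(z))|\lesssim|x-z|$.

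We identify $y\in\cV$ with $z=T^{-1}(y)\in\cU$. By Definition \ref{D:reg}(a), this identifies $\mu|_{\cV}$ with $\lambda|_{\cU}$. We flatten the boundary by a $C^{1,\alpha}$ chart, which preserves the form of \eqref{taylor} and the H\"older continuity of the density. Given a \emph{base point} $x_0\in\Omega_0$ near $\bar x$, we then apply an affine map so that $x_0=0$ and $A(0)=\id$.

In these coordinates $\Omega_0$ agrees near $0$ with a set $H\ni0$, which is either $\R^d$ or a closed half-space. We do not require $0\in\partial H$. Write
\[
B_r:=H\cap B(0,r),\qquad\|w\|_r:=\Big(|B_r|^{-1}\int_{B_r}|w|^2\Big)^{1/2}.
\]
The set $B_r$ is convex and contains a ball of radius $r/2$. There is $R_0>0$ such that for $x,z\in B_{R_0}$,
\begin{equation}\label{model}
|\nabla_xD-(x-z)|\lesssim(|x|+|z|)^\alpha|x-z|,\qquad|\nabla_zD|\lesssim|x-z|,\qquad D\simeq|x-z|^2.
\end{equation}
By Definition \ref{D:reg}(a), $D(x,y)\gtrsim1$ if one of the points $x,y$ lies in $B_{R_0/2}$ and the other lies outside $B_{R_0}$. Thus for $x\in B_{R_0/2}$,
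\begin{equation}\label{far}
|\nabla_xD(x,\cdot)|\lesssim D(x,\cdot)^{1/2}\ \text{ on }\Omega_1,\qquad\mu(\{D(x,\cdot)\le h\})\lesssim h^{d/2}\ \text{ for all }h>0,
\end{equation}
and symmetrically in $y$. All constants are uniform in the base point. For $r\le R_0/8$, we define the local energy
\[
E(r):=r^{-d}\int_{B_r\times\Omega_1}D\dd\pi.
\]

\subsection{Control of long trajectories}
Call a pair $(x,y)$ \emph{$r$-short} if $D(x,y)\le\vartheta r^2$, and \emph{$r$-long} otherwise. The constant $\vartheta>0$ is fixed so small that an $r$-short pair with one point in $B_{2r}$ lies in the chart and satisfies $|x-z|\le r/20$. We will propagate the condition
\begin{equation}\tag{$\mathrm L_r$}\label{L}
\xi(x,y)\le-\tfrac12D(x,y)\quad\text{for every $r$-long pair with $x\in B_{2r}$ or $y\in B_{2r}$.}
\end{equation}

\begin{lemma}\label{L:long}
Assume $R_c\ll r\le R_0/8$ and \eqref{L}. Then:
\begin{enumerate}
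\item for $x\in B_{2r}$, the integral of $1+D/R_c^2$ against $\pi_x$ over the $r$-long pairs is $\lesssim R_c^2/r^2$, and the same holds for $\pi^y$ with $y\in B_{2r}$;
\item $u$ and $v$ are $Cr$-Lipschitz on $B_{2r}$;
\item $\xi\le CR_cr$ on $B_{2r}\times B_{2r}$, and $0\le\cG\le CR_cr$ on $B_r$;
\item $u(x)+v(z)\ge-Cr^2$ on $B_{2r}\times B_{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p>1$ the integral in (i) vanishes. For $p=1$, the density of $\pi$ on the long pairs is at most
\[
R_c^{-d}e^{-\vartheta r^2/(4R_c^2)}e^{-D/(4R_c^2)},
\]
and (i) follows from \eqref{far}.

If $p>1$ and $x\in B_{2r}$, then $\cS_x\subset B_{3r}$. So (ii) follows from \eqref{comp} and \eqref{model}. If $p=1$, then $\nabla u=\int\nabla_xD\dd\pi_x$ by \eqref{grad}, and we use \eqref{far} and (i). The argument for $v$ is the same.

By (ii), $\xi(x,\cdot)\ge\xi(x,z)-CR_cr$ on $B_{2r}\cap B(z,R_c)$, which has measure $\gtrsim R_c^d$. By \eqref{schr}, $F\big((\xi(x,z)-CR_cr)/R_c^2\big)\lesssim1$. This gives the bound on $\xi$ in (iii). The bound on $\cG$ follows, because $\cS_x\subset B_{2r}$ when $p>1$ and $x\in B_r$.

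By (i), the short pairs carry at least half of the conditional measure at $x=0$. One of them therefore satisfies $F(\xi/R_c^2)\gtrsim(R_c/r)^d$, and so $\xi\ge-Cr^2$. Together with (ii), this gives (iv).
\end{proof}

\subsection{A Caccioppoli inequality}
\begin{lemma}\label{L:cacc}
Assume $R_c\ll r\le R_0/8$ and \eqref{L}. Let $m$ be the mean of $u$ on $B_{r/2}$. Then
\[
E(r/8)\lesssim R_c^2+\big(E(r)^{1/2}+R_c\big)\,r^{-1}\|u-m\|_{r/2}.
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ equal $1$ on $B_{r/4}$ and vanish outside $B_{3r/8}$, with $|\nabla\chi|\lesssim1/r$. Let $\pi'$ be the restriction of $\pi$ to the $r$-short pairs. Partition $B_r$ into cells $I$ and set $\gamma:=\sum_I\lambda|_I\otimes\lambda|_I/\lambda(I)$. This measure charges only short pairs, and both of its marginals equal $\lambda|_{B_r}$.

Multiply \eqref{ptw} by $\chi(z)$ and integrate over the short pairs. By \eqref{model} and \eqref{far},
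\[
\frac12\int\chi(z)D\dd\pi'\le Cr^dR_c^2+\int\chi(z)\big(u(x)+v(z)\big)\dd(\pi'-\gamma).
\]
We split the last integrand as
\[
\chi(z)\big(v(z)+m\big)+\chi(x)\big(u(x)-m\big)+\big(\chi(z)-\chi(x)\big)\big(u(x)-m\big).
\]
On $B_r$ we have $v+m\ge-Cr^2$ and $|u-m|\lesssim r^2$, by Lemma \ref{L:long}(ii) and (iv). By Lemma \ref{L:long}(i), the marginals of $\pi'$ on $B_r$ lie between $(1-CR_c^2/r^2)\lambda$ and $\lambda$. Hence the first two terms contribute at most $Cr^dR_c^2$.

The third term vanishes on short pairs unless $x\in B_{r/2}$. By the Cauchy--Schwarz inequality, it contributes at most
\[
Cr^{d-1}\big(E(r)^{1/2}+R_c\big)\|u-m\|_{r/2}.
\]
Finally, short pairs with $x\in B_{r/8}$ have $\chi(z)=1$, and long pairs contribute at most $CR_c^2$ to $E(r/8)$.
\end{proof}

\section{Harmonic approximation and one-step improvement}\label{S:harm}
We keep the normalisation of Section \ref{SS:norm} and set $w:=u-\cG$. If $H$ is a half-space, we extend $w$ by even reflection across $\partial H$. By \eqref{grad},
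\begin{equation}\label{gradw}
\nabla w(x)=\int\nabla_xD(x,y)\dd\pi_x(y).
\end{equation}
The next result shows that $\nabla w$ almost has the mean value property.

\begin{proposition}\label{P:harm}
Assume $R_c\ll r\le R_0/8$ and \eqref{L}. Then $\|\nabla w\|_r\lesssim E(r)^{1/2}$. If $e\ge R_c$ and $E(r)\le e^2$, then for $x\in B_{r/2}$ and $t\le r/4$,
\begin{equation}\label{mvp}
|\nabla w*\varphi_t(x)-\nabla w*\varphi_{t/8}(x)|\lesssim\Big(\frac rt\Big)^{d+1}e\Big(r^\alpha+\frac er\Big).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{gradw}, \eqref{far} and Jensen's inequality.

Let $\zeta\in C^2(H)$ vanish outside $B_{3r/4}$ and satisfy $|\nabla^2\zeta|\le1$. Then $|\nabla\zeta|\lesssim r$ and $|\zeta|\lesssim r^2$. Since the two marginals agree in the chart,
\[
\int\big(\zeta(z)-\zeta(x)\big)\dd\pi=0.
\]
By Lemma \ref{L:long}(i), the long pairs contribute $O(r^dR_c^2)$. The short pairs that contribute have $x\in B_r$. Denoting again by $\pi'$ the restriction to short pairs, Taylor's formula on the convex set $H$ gives
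\[
\Big|\int\nabla\zeta(x)\cdot(x-z)\dd\pi'\Big|\lesssim r^de^2.
\]
For a.e.\ $x\in B_r$, it follows from \eqref{gradw}, \eqref{model}, \eqref{far} and Lemma \ref{L:long}(i) that
\[
\Big|\int(x-z)\dd\pi'_x-\nabla w(x)\Big|\lesssim r^\alpha\int D^{1/2}\dd\pi_x+\frac{R_c^2}r.
\]
Since $|\lambda-\lambda(0)|\lesssim r^\alpha$ on $B_r$, we conclude that
\begin{equation}\label{weak}
\Big|\int_H\nabla w\cdot\nabla\zeta\Big|\lesssim r^{d+1}e\Big(r^\alpha+\frac er\Big).
\end{equation}

Now use \eqref{moll}. If $H$ is a half-space, the integral in \eqref{moll} equals an integral over $H$ whose test function is the sum of $\zeta$ and its reflection. Since $x\in H$, the restriction of this sum to $H$ is still supported in $B(x,t)$. Its second derivatives are $\lesssim t^{-d-1}$, so \eqref{weak} gives \eqref{mvp}.
\end{proof}

\begin{proposition}\label{P:step}
There are $R_1\in(0,R_0/8]$ and $N\ge1$ with the following property. Let $r_j:=8^{-j}R_1$ and $e\ge N(R_c+E(R_1)^{1/2})$. Suppose that $r_k\ge Ne$, and that $(\mathrm L_{r_j})$ holds and $E(r_j)\le e^2$ for all $j\le k$. Then $(\mathrm L_{r_{k+1}})$ holds and $E(r_{k+1})\le e^2$.
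\end{proposition}

\begin{proof}
Write $r=r_k$. The implicit constants below do not depend on $R_1$ or $N$.

\step1 The energy. Let $\sigma=8^{-n}$ with $n\ge1$, and let $x\in B_{r/2}$. We apply \eqref{mvp} with $t=r_j/4$ for $0\le j<k+n$, using the scale $r_j$ if $j\le k$ and the scale $r$ otherwise. We also have $|\nabla w*\varphi_{R_1/4}(x)|\lesssim E(R_1)^{1/2}$. Summing the geometric series gives
\[
|\nabla w*\varphi_{\sigma r/4}(x)|\lesssim E(R_1)^{1/2}+\sigma^{-d-1}e\,(R_1^\alpha+N^{-1}).
\]
Moreover,
\[
\|w-w*\varphi_{\sigma r/4}\|_{r/2}\lesssim\sigma r\|\nabla w\|_r\lesssim\sigma re,
\]
and $|u-w|\lesssim R_cr$ on $B_r$ by Lemma \ref{L:long}(iii). If $m$ is the mean of $u$ on $B_{r/2}$, it follows that
\[
r^{-1}\|u-m\|_{r/2}\lesssim e\big(\sigma+\sigma^{-d-1}(R_1^\alpha+N^{-1})\big).
\]
Lemma \ref{L:cacc} now yields
\[
E(r/8)\le Ce^2\big(\sigma+\sigma^{-d-1}(R_1^\alpha+N^{-1})\big).
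\]
This is at most $e^2$ if we first choose $\sigma$ small, and then $R_1$ small and $N$ large.

\step2 The long trajectories. By Poincar\'e's inequality for $w$ and the bound on $u-w$, we have $\|u-m'\|_r\lesssim er$ for some constant $m'$. Since $u$ is $Cr$-Lipschitz on $B_r$, interpolation gives
\[
\sup_{B_r}|u-m'|\lesssim r^2(e/r)^{\frac2{d+2}}.
\]
For $x,z\in B_r$, we use $D(z,z)=0$ and Lemma \ref{L:long}(iii) to obtain
\[
u(x)+v(z)=u(x)-u(z)+\xi(z,z)\le Cr^2N^{-\frac2{d+2}}\le\tfrac12\vartheta(r/8)^2,
\]
after increasing $N$ if necessary. Consider an $(r/8)$-long pair with one point in $B_{r/4}$. If it is $r$-long, then \eqref{L} applies. Otherwise both points lie in $B_r$, and the last inequality gives $\xi\le-D/2$.
\end{proof}

\section{Regularity and sparsity near regular points}\label{S:reg}
\subsection{Large-scale regularity}
\begin{proposition}\label{P:large}
Every regular point has a neighbourhood $\cU'$ such that, for small $\e$, the functions $u$ and $v$ are $CR_c$-Lipschitz on $\cU'$ and $T(\cU')$ respectively, and
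\begin{equation}\label{main}
|\xi+D|\le CR_c^2+\tfrac12D\qquad\text{whenever $x\in\cU'$ or $y\in T(\cU')$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $R_1$ and $N$ be as in Proposition \ref{P:step}. By Lemma \ref{L:conv}, $(\mathrm L_{R_1})$ holds for small $\e$. By Proposition \ref{P:energy}, we may take $e=C_1R_c$ for a fixed constant $C_1$. We apply Proposition \ref{P:step} repeatedly until we reach a scale $r\in[Ne/8,Ne)$, so that $r\simeq R_c$. At this scale, Lemma \ref{L:long} shows that $u$ and $v$ are $CR_c$-Lipschitz near the base point and that $|u(0)+v(0)|\lesssim R_c^2$.

The base point is arbitrary in a fixed neighbourhood $\cU''$ of $\bar x$, which we may take to be convex in the flattened chart. Hence the Lipschitz bounds hold on $\cU''$, and for $x,z\in\cU''$,
\[
|u(x)+v(z)|\le CR_c^2+CR_c|x-z|\le CR_c^2+\tfrac12D(x,z).
\]
If one point lies in a smaller neighbourhood $\cU'$ and the other lies outside $\cU''$, then $D\gtrsim1$. In that case \eqref{main} follows from Lemma \ref{L:conv}.
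\end{proof}

\subsection{Small-scale bounds}
We return to the original coordinates, in which $c$ is $C^{2,\alpha}$, and shrink $\cU'$ when necessary. For $x\in\cU'$ we have $D(x,y)\simeq|y-T(x)|^2$ on all of $\Omega_1$.

\begin{proposition}\label{P:hess}
Let $p\in(1,2]$. Then $f\in W^{2,\infty}(\cU')$, and on $\cU'$
\[
C^{-1}\id\le\nabla^2_xc(x,T(x))-\nabla^2f(x)\le C\,\id,\qquad B(T_\e(x),C^{-1}R_c)\cap\Omega_1\subset\cS_x.
\]
\end{proposition}

\begin{proof}
Fix $x\in\cU'$. By \eqref{main}, there is a constant $L$ such that $\xi(x,y)<-R_c^2$ for all $y\in\Omega_1\setminus B(T(x),LR_c/2)$. Write $y=T(x)+R_c\omega$. Let $\Omega'$ be the set of $\omega\in B(0,L)$ for which $y\in\Omega_1$, and let $\nu:=\mu(y)\dd\omega$ on $\Omega'$.

\step1 Approximate concavity. By \eqref{main}, there is $L'$ such that $\supp\pi^y\subset B(x,L'R_c)$ whenever $\omega\in\Omega'$. For every $\omega\in B(0,L)$, define $\tau(\omega)$ by
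\[
\int_{\Omega_0\cap B(x,L'R_c)}F\big(\tau(\omega)+k_{x'}(\omega)\big)\dd\lambda(x')=R_c^d,\qquad
k_{x'}(\omega):=\frac{f(x')-f(x)-c(x',y)+c(x,y)}{R_c^2}.
\]
By \eqref{schr}, $\tau=\xi(x,y)/R_c^2$ on $\Omega'$. We have $|\nabla k_{x'}|\lesssim1$, so $\tau$ is $C$-Lipschitz. By \eqref{main}, it is also bounded.

Next, $|\nabla^2k_{x'}|\le\kappa$ with $\kappa=CR_c^\alpha$, so $k_{x'}+\kappa|\omega|^2$ is convex. Since $F$ is convex and nondecreasing, the set of pairs $(t,\omega)$ with
\[
\int_{\Omega_0\cap B(x,L'R_c)}F\big(t+k_{x'}(\omega)+\kappa|\omega|^2\big)\dd\lambda(x')\le R_c^d
\]
is convex. This set is the hypograph of $\tau-\kappa|\omega|^2$, which is therefore concave on $B(0,L)$.

\step2 Smoothing. Let $F_n$ be the convolution of $F$ with a smooth probability density supported in $[0,1/n]$. Then $F_n$ is convex and $F(t-1/n)\le F_n(t)\le F(t)$. Keeping $g$ fixed, define $f_n$ on $\cU'$ by the first equation in \eqref{schr} with $F_n$ in place of $F$. Then $0\le f_n-f\le R_c^2/n$, and $f_n\in C^2$ by the implicit function theorem.

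Put $\tau_n:=\tau+(f_n(x)-f(x))/R_c^2$, so that $\int F_n(\tau_n)\dd\nu=1$. Since $\tau_n\le C$ and $F_n(t)\le tF_n'(t)$, we have
\[
z_n:=\int F_n'(\tau_n)\dd\nu\simeq1.
\]
Let $\omega_n$ be the barycentre of the probability measure $m_n:=z_n^{-1}F_n'(\tau_n)\nu$. Then $|\omega_n|\le L/2$, and by Step 1 and Jensen's inequality,
\[
\tau_n(\omega_n)\ge\int\tau_n\dd m_n-C\kappa\ge z_n^{-1}-C\kappa.
\]
Hence there are constants $a,b>0$ such that
\begin{equation}\label{centre}
\tau_n(\omega_n)\ge2a,\qquad\tau_n\ge a\ \text{ on }\overline{B(\omega_n,b)}.
\end{equation}
Differentiating the equation for $f_n$ gives $\nabla f_n(x)=\int\nabla_xc\dd m_n$ and
\begin{equation}\label{hess}
\int\nabla_x^2c\dd m_n-\nabla^2f_n(x)=\frac1{z_n}\int F_n''(\tau_n)\,q\otimes q\dd\nu,
\end{equation}
where
\[
q:=R_c^{-1}\big(\nabla_xc(x,y)-\nabla f_n(x)\big)=\nabla^2_{xy}c(x,T(x))(\omega-\omega_n)+O(R_c^\alpha).
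\]

\step3 The upper bound. We claim that $\int F_n''(\tau_n)\dd\nu\lesssim1$ for large $n$. Consider $\phi(t):=\tau_n(\omega_n+t\theta)$ along a ray in $B(0,L)$, where $|\theta|=1$. At almost every $t$ with $\phi(t)\le a$, Step 1 and \eqref{centre} give
\[
\phi'(t)\le\frac{\phi(t)-\phi(0)}t+\kappa t\le-\frac a{4L}.
\]
Thus $\{\phi\le a\}$ is an interval on which $\phi$ decreases at a definite rate. The integral of $F_n''(\phi)$ over it is $\lesssim F_n'(a)\lesssim1$. On $\{\phi>a\}$ we have $F_n''(\phi)\lesssim1$. The claim follows by using polar coordinates.

\step4 The lower bound. Since $\partial\Omega_1$ is $C^1$ near $T(x)$, there are a unit vector $\theta_0$ and a number $a_0\in[-\infty,0]$ such that
\[
B(0,L)\cap\{\omega\cdot\theta_0\ge a_0+o(1)\}\subset\Omega'\subset\{\omega\cdot\theta_0\ge a_0-o(1)\}.
\]
The last set is convex, so it contains $\omega_n$. If $\theta\cdot\theta_0\ge\frac12$, the ray in direction $\theta$ therefore lies in $\Omega'$ from $t=b$ until it leaves $B(0,L)$. On this segment the Lipschitz function $\phi$ passes from a value at least $a$ to a value at most $0$. Hence, integrating over the segment,
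\[
\int F_n''(\phi)\dd t\gtrsim\int F_n''(\phi)|\phi'|\dd t\ge F_n'(a)\gtrsim1.
\]
Integrating in $\theta$ gives
\[
\int F_n''(\tau_n)\,(\omega-\omega_n)\otimes(\omega-\omega_n)\dd\nu\ge C^{-1}\id.
\]

\step5 Conclusion. By Steps 3 and 4, the right-hand side of \eqref{hess} lies between $C^{-1}\id$ and $C\,\id$. Also $\int\nabla_x^2c\dd m_n=\nabla_x^2c(x,T(x))+O(R_c^\alpha)$. Letting $n\to\infty$ gives the Hessian bounds and shows that $\nabla f_n\to\nabla f$. If $\omega_\infty$ is a limit point of $\omega_n$, then
\[
T_\e(x)=T(x)+R_c\big(\omega_\infty+O(R_c^\alpha)\big).
\]
The inclusion now follows from \eqref{centre}.
\end{proof}

\subsection{A Liouville theorem}
The following lemma identifies interior blow-ups. For $p=2$ and bounded $U,V$, the corresponding classification is proved in \cite{GN2}. Our local setting requires us to allow linear growth.

\begin{lemma}\label{L:liouville}
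Let $\rho>0$ and let $U,V$ be Lipschitz functions on $\R^d$ such that $U+V$ is bounded. Suppose that $\tau(x,z):=U(x)+V(z)-\frac12|x-z|^2$ satisfies
\begin{equation}\label{limit}
\rho\int F(\tau(x,z))\dd z=1\ \text{ for all }x,\qquad\rho\int F(\tau(x,z))\dd x=1\ \text{ for all }z.
\end{equation}
Then $\tau(x,z)=a-\frac12|x-z-b|^2$ for some $a\in\R$ and $b\in\R^d$.
\end{lemma}

\begin{proof}
\step1 The slope at infinity. We have $F(\tau)\lesssim e^{-|x-z|^2/4}$. Set $W:=U-\rho\int G(\tau(\cdot,z))\dd z$. Then $W-U$ is bounded and $\nabla W(x)=\rho\int(x-z)F(\tau)\dd z$. For $\zeta\in C_c^\infty(\R^d)$, \eqref{limit} gives
\[
\Big|\int\nabla W\cdot\nabla\zeta\Big|=\rho\,\Big|\iint\big(\zeta(z)-\zeta(x)-\nabla\zeta(x)\cdot(z-x)\big)F(\tau)\dd x\dd z\Big|\lesssim\|\nabla^2\zeta\|_{L^1}.
\]
By \eqref{moll}, $|\nabla W*\varphi_t-\nabla W*\varphi_{t/8}|\lesssim1/t$ on $\R^d$. Hence $\nabla W*\varphi_{8^k}$ converges uniformly. These functions have Lipschitz constants $O(8^{-k})$, so the limit is a constant $b$. As $W-U$ is bounded, we obtain
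\begin{equation}\label{slope}
\|\nabla U*\varphi_{8^k}-b\|_{L^\infty(\R^d)}\longrightarrow0.
\end{equation}

\step2 Sliding. Fix $h\in\R^d$. Put $I(x):=U(x+h)-U(x)$, $J(z):=V(z)-V(z+h)$ and $m:=\sup I$. Then
\[
\tau(x+h,z+h)-\tau(x,z)=I(x)-J(z).
\]
The second equation in \eqref{limit} therefore forces $J\le m$.

Translate $U$ and $V$ along a maximising sequence for $I$, add opposite constants, and pass to a locally uniform limit. The limit satisfies \eqref{limit} and \eqref{slope}, as well as $I\le m$, $J\le m$ and $I(0)=m$.

For this limit, suppose that $I(x)=m$, and choose $z$ with $F(\tau(x,z))>0$. Since $\tau(x+h,\cdot+h)\ge\tau(x,\cdot)$, the first equation in \eqref{limit} gives $J(z)=m$. Then $\tau(\cdot+h,z+h)\le\tau(\cdot,z)$. The second equation now gives $I=m$ on $\{F(\tau(\cdot,z))>0\}$, which is a neighbourhood of $x$. So $\{I=m\}$ is open and closed, and $I\equiv m$. By \eqref{slope}, $m=b\cdot h$.

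For the original pair we have thus shown that $I\le b\cdot h$ and $J\le b\cdot h$ for every $h$. Replacing $h$ by $-h$ shows that $U$ and $V$ are affine, with slopes $b$ and $-b$.
\end{proof}

\subsection{Proofs of the local and global estimates}
\begin{proof}[Proof of Theorem \ref{T:main}]
By compactness, it suffices to work in the neighbourhood $\cU'$ of a regular point. Part (i) is Proposition \ref{P:large}.

\step1 Part (ii). The outer inclusion follows from (i). In particular $\mu(\cS_x)\lesssim R_c^d$, so \eqref{schr} gives $\xi(x,y_\e(x))\gtrsim R_c^2$. By Proposition \ref{P:large}, the function $\xi(x,\cdot)$ is $CR_c$-Lipschitz on $\Omega_1\cap B(T(x),CR_c)$. This gives the inner inclusion. The statement about $T_\e$ is part of Proposition \ref{P:hess}.

\step2 Part (iii). For $p\in(1,2]$ this is Proposition \ref{P:hess}. If $p=1$ and (E) holds, we differentiate $f(x)=-R_c^2\log\big(R_c^{-d}\int e^{(g(y)-c(x,y))/R_c^2}\dd\mu(y)\big)$ twice and obtain
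\[
\int\nabla_x^2c\dd\pi_x-\nabla^2f(x)=R_c^{-2}\operatorname{Cov}_{\pi_x}(\nabla_xc).
\]
The Gaussian upper bound in (i) shows that the integral equals $\nabla_x^2c(x,T(x))+O(R_c^\alpha)$ and that the covariance is at most $CR_c^2\,\id$. By the lower bound, $\pi_x$ has density $\gtrsim R_c^{-d}$ on a ball of radius $\simeq R_c$ contained in $\Omega_1\cap B(T(x),R_c)$. Since $\nabla^2_{xy}c$ is invertible, the covariance is at least $C^{-1}R_c^2\,\id$.

In case (M), restrict the integral defining $f$ to a fixed small neighbourhood of $T(\bar x)$, on which the cost is smooth. The same computation applies to the resulting function. Its gradient differs from $\nabla f$ by at most a constant times the $\pi_x$-mass outside that neighbourhood. By (i), this is at most $e^{-1/(C\e^2)}$.

\step3 Part (iv). Use the coordinates of Section \ref{SS:norm} with base point $x_\e$, and set
\[
U_\e:=R_c^{-2}\big(u(R_c\,\cdot)-u(0)\big),\qquad V_\e:=R_c^{-2}\big(v(R_c\,\cdot)+u(0)\big).
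\]
By Proposition \ref{P:large}, a subsequence converges locally uniformly on $\R^d$ to Lipschitz functions $U,V$ with $U+V$ bounded. By \eqref{model}, $R_c^{-2}D(R_cx',R_cz)\to\frac12|x'-z|^2$. The bound \eqref{main} allows us to pass to the limit in \eqref{schr}, which gives \eqref{limit} for some $\rho>0$.

We apply Lemma \ref{L:liouville} and undo the $C^1$ change of variables. This shows that
\[
R_c^{-2}\xi(x_\e,T(x_\e)+R_c\omega)\longrightarrow a-\tfrac12Q(\omega-\omega_0)\cdot(\omega-\omega_0)
\]
locally uniformly, for some $a\in\R$ and $\omega_0\in\R^d$. By (i), the rescaled maximisers are bounded, so they converge to $\omega_0$. The constant $a$ is determined by \eqref{schr}. After centring at $y_\e$, the limit therefore does not depend on the subsequence. For $p>1$ the rescaled supports are bounded by (ii), and their convergence follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
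Under the hypotheses of (i), the optimal map $T$ is a locally $C^{1,\alpha}$ diffeomorphism between open sets of full measure \cite[Theorems 1.3 and 1.4]{DF1}. In case (M), we also remove the points $x$ for which $T(x)$ lies in the cut locus of $x$. They form a relatively closed set, which is null by \cite{CMS}.

On the remaining set, $\nabla f_0=\nabla_xc(\cdot,T)$ is continuous. If $D(x,y)=0$, then $c(\cdot,y)$ is differentiable at $x$ with gradient $\nabla f_0(x)$, and this determines $y$. The same argument applies to $g_0$. Thus Definition \ref{D:reg}(a) holds, and (b) and (c) are clear.

In (ii), $T$ is a smooth diffeomorphism of $\Omega_0$ onto $\Omega_1$, by \cite{TW} for domains and by \cite{Lo2,FKM2} for spheres and their products. In the latter cases it avoids the cut locus, and the argument above applies. Under Assumption \ref{A:MTW}, each set $\{D(\cdot,y)=0\}$ is connected \cite{Lo1,FKM1}. The point $T^{-1}(y)$ is isolated in this set by \eqref{taylor}, whose derivation used only $D(x,T(x))=0$. Hence $\{D=0\}$ is the graph of $T$, and every point is regular.
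\end{proof}

\section{Bounded densities under the MTW condition}\label{S:MTW}
In this section Assumption \ref{A:MTW} holds. Constants may depend on $\eta$, but depend on the densities only through $\Lambda$.

\subsection{The comparison problem}
Let $\theta\colon\R\to\R$ be continuous and nondecreasing, with $\theta(t)=(1+\eta)^{\pm1}$ for $\pm t\ge1$. Let $\Theta$ be a primitive of $\theta$. We minimise
\[
\int\Theta\Big(\frac{f-\tilde f}{R_c^2}\Big)\dd\lambda+\int\Theta\Big(\frac{g-\tilde g}{R_c^2}\Big)\dd\mu
\]
over continuous pairs with $\tilde f+\tilde g\le c$. Since $\Theta$ is increasing, we may restrict to pairs of mutual $c$-transforms, which are uniformly Lipschitz. The functional is coercive in the remaining additive constant, because $\Theta(t)+\Theta(-t)\to\infty$ as $t\to\infty$. So a minimiser exists. From now on we write
\[
u:=f-\tilde f,\qquad v:=g-\tilde g,\qquad\tilde\lambda:=\theta(u/R_c^2)\,\lambda,\qquad\tilde\mu:=\theta(v/R_c^2)\,\mu.
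\]
The first-order condition says that $(\tilde f,\tilde g)$ maximises $\int\tilde f\dd\tilde\lambda+\int\tilde g\dd\tilde\mu$ under the same constraint. Adding opposite constants shows that $\tilde\lambda$ and $\tilde\mu$ have equal mass. Thus $(\tilde f,\tilde g)$ are Kantorovich potentials for these measures, and Proposition \ref{P:sections} applies. Note that $\xi(x,y)=u(x)+v(y)-\tilde D(x,y)$.

\begin{lemma}\label{L:crude}
We have $\|u\|_\infty+\|v\|_\infty=o(1)$, uniformly over all marginals satisfying \eqref{dens}.
\end{lemma}

\begin{proof}
Take any sequence $\e_n\to0$ and any sequence of marginals. The functions $u,v$ are uniformly Lipschitz, and $u(x)+v(y)$ is bounded. They are bounded separately as well: otherwise one would tend to $+\infty$ and the other to $-\infty$ along a subsequence, and $\tilde\lambda,\tilde\mu$ would have different masses. We may therefore pass to the limit in all the objects above, keeping the same notation.

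By Lemma \ref{L:conv}, $u(x)+v(y)\ge0$ almost everywhere for a coupling of $\lambda$ and $\mu$. Likewise, $u(x)+v(y)\le0$ almost everywhere for a limit of optimal couplings of $\tilde\lambda$ and $\tilde\mu$. Moreover, $\tilde\lambda=(1+\eta)\lambda$ on $\{u>0\}$ and $\mu=(1+\eta)\tilde\mu$ on $\{v<0\}$. For $t>0$ we find
\[
(1+\eta)^2\lambda(u>t)=(1+\eta)\tilde\lambda(u>t)\le(1+\eta)\tilde\mu(v<-t)=\mu(v<-t)\le\lambda(u>t).
\]
All these terms vanish, so $u\le0\le v$. By symmetry, $u=v=0$.
\end{proof}

\subsection{Comparison at the critical scale}
\begin{proposition}\label{P:shadow}
For every compact $K_0\subset\intr\Omega_0$ and small $\e$, we have $|u|+|v\circ\tilde T|\lesssim R_c^2$ on $K_0$.
\end{proposition}

\begin{proof}
Let $Z\subset\intr\Omega_0$ be a compact neighbourhood of $K_0$, and let $\delta,\varrho,s$ be as in \eqref{metric}. For $x'\in Z$ we abbreviate $v(\tilde T(x'))$ to $v(x')$, and similarly for $\xi$. Thus
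\[
\xi(x,x')=u(x)+v(x')-\delta(x,x').
\]
We will choose a large constant $L$, then a small $\sigma$, then a small $\kappa$, and finally a small $\e$. Implicit constants do not depend on these choices.

For $\tau\ge LR_c^2$ and $x,x'\in Z$, we have
\begin{align}
\tilde\lambda\big(\{x''\in Z:\xi(x,x'')\ge\tau\}\big)&\lesssim R_c^d,\label{row}\\
\pi^{\tilde T(x')}\big(\{\xi(\cdot,x')\le-\tau-\tfrac12\delta(\cdot,x')\}\big)&\lesssim e^{-L}.\label{col}
\end{align}
The first inequality follows from \eqref{schr} and $\tilde T_\#\tilde\lambda=\tilde\mu\le2\mu$. The second is trivial for $p>1$, and for $p=1$ it follows from the volume bound for sections. Both remain valid when the two marginals are exchanged.

Set $\Phi:=\max(|u|,|v|)$ on $Z$. Suppose, for a contradiction, that $\Phi(x_*)\ge LR_c^2/\sigma$ for some $x_*\in K_0$.

\step1 Choice of a centre. As in Ekeland's variational principle, let $x_0$ maximise $\Phi^s-\kappa\varrho(x_*,\cdot)$ over $Z$. Put $M:=\Phi(x_0)$ and $\tau:=\sigma M$. Then $\tau\ge LR_c^2$ and
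\begin{equation}\label{ekeland}
\Phi(x)^s\le M^s+\kappa\varrho(x_0,x)\qquad\text{for }x\in Z.
\end{equation}
By Lemma \ref{L:crude}, $M=o(1)$, and $x_0$ lies within distance $o(1)$ of $K_0$. The same will be true of all the $\varrho$-balls used below. In particular, a $\varrho$-ball of radius $h^s$ among them has $\tilde\lambda$-measure $\simeq h^{d/2}$.

If $\kappa$ is small and $x'\in Z$ satisfies $\kappa\varrho(x_0,x')\le M^s$, then
\begin{equation}\label{growth}
|u(x)|\le C_1M+\tfrac14\delta(x,x')\qquad\text{for all }x\in\Omega_0.
\end{equation}
For $x\in Z$ this follows from \eqref{ekeland} and \eqref{metric}. For $x\notin Z$ we have $\delta(x,x')\gtrsim1$ and $u=o(1)$. The analogous bound holds for $v$.

We claim that there is $x_1\in Z$ with $\varrho(x_0,x_1)\lesssim M^s$ and $\max(u(x_1),v(x_1))\ge M/2$. If $u(x_0)=M$ or $v(x_0)=M$, take $x_1=x_0$. If $v(x_0)=-M$, then \eqref{col} provides $x_1$ with $\xi(x_1,x_0)>-\tau-\frac12\delta(x_1,x_0)$. This gives
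\[
u(x_1)>\tfrac12M+\tfrac12\delta(x_1,x_0),
\]
and so $\delta(x_1,x_0)\le4C_1M$ by \eqref{growth}. The case $u(x_0)=-M$ is symmetric. Exchanging the marginals if necessary, we assume from now on that $u(x_1)\ge M/2$.

\step2 Localised level sets. Set
\[
W:=\tau^{1-s}\varrho(x_1,\cdot),\qquad O:=\{x\in Z:W(x)\le8M\}.
\]
The set $O$ is a $\varrho$-ball of radius $8\sigma^{s-1}M^s$. We choose $\kappa=\kappa(\sigma)$ so small that $\kappa\varrho(x_0,\cdot)\le(2^s-1)M^s$ on $O$. Then $\Phi\le2M$ on $O$, and \eqref{growth} holds for every $x'\in O$. For $t\ge\tau$, define
\[
X_t:=\{x\in O:u(x)-W(x)>t\},\qquad Y_t:=\{x\in O:-v(x)-W(x)>t\}.
\]
Both sets lie in $\{W<2M\}$. Since $\tau\ge R_c^2$, we have $\tilde\lambda=(1+\eta)\lambda$ on $X_t$ and $\mu=(1+\eta)\tilde\mu$ on $\tilde T(Y_t)$.

\step3 The first inequality. We show that there is $C_2$ such that for $t\ge(C_2+1)\tau$,
\begin{equation}\label{first}
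(1-Ce^{-L})(1+\eta)^2\,\tilde\lambda(Y_t)\le\tilde\lambda(X_{t-C_2\tau}).
\end{equation}
Let $x'\in Y_t$ and $x\notin X_{t-C_2\tau}$. If $x\in O$, then \eqref{metric} and Young's inequality give, for $C_2$ large,
\[
\xi(x,x')\le-C_2\tau+\tau^{1-s}\varrho(x,x')-\delta(x,x')\le-\tau-\tfrac12\delta(x,x').
\]
If $x\in Z\setminus O$, then $W(x)-W(x')\ge6M$, so $\delta(x,x')\gtrsim\sigma^{(s-1)/s}M$. If $x\notin Z$, then $\delta(x,x')\gtrsim1$. In both of these cases $\delta(x,x')\ge4(C_1+1)M$, provided $\sigma$ and $\e$ are small. By \eqref{growth} and $v(x')<0$, we again obtain $\xi(x,x')\le-\tau-\frac12\delta(x,x')$.

It now follows from \eqref{col} that
\[
(1-Ce^{-L})\,\mu(\tilde T(Y_t))\le\pi\big(X_{t-C_2\tau}\times\tilde T(Y_t)\big)\le\lambda(X_{t-C_2\tau}).
\]
By Step 2 and $\tilde\mu(\tilde T(Y_t))=\tilde\lambda(Y_t)$, this is \eqref{first}.

\step4 The second inequality. We show that there is $C_3$ such that, if $t\ge(C_3+1)\tau$ and $X_t\ne\emptyset$, then
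\begin{equation}\label{second}
\tilde\lambda(X_t)\le(1+CL^{-d/2})\,\tilde\lambda(Y_{t-C_3\tau}),\qquad\tilde\lambda(Y_{t-C_3\tau})\gtrsim\tau^{d/2}.
\end{equation}
Let $x\in X_t$ and $\varrho(x,x')\le\tau^s$. Then $x'\in O$, $|W(x)-W(x')|\le\tau$ and $\delta(x,x')\lesssim\tau$. If in addition $\xi(x,x')<\tau$, then
\[
-v(x')>u(x)-\delta(x,x')-\tau>t+W(x')-C_3\tau.
\]
By \eqref{row}, the $\varrho$-ball of radius $\tau^s$ about $x$ is therefore contained in $Y_{t-C_3\tau}$, up to a set of measure $CR_c^d$.

Take a maximal $\tau^s$-separated subset of $X_t$, and let $n\ge1$ be its cardinality. The balls of radius $\tau^s$ about its points cover $X_t$, so
\[
\tilde\lambda(X_t)\le\tilde\lambda(Y_{t-C_3\tau})+CnR_c^d.
\]
The balls of radius $\tau^s/3$ are disjoint, and each has measure $\gtrsim\tau^{d/2}\ge L^{d/2}R_c^d$. For $L$ large, this gives $\tilde\lambda(Y_{t-C_3\tau})\gtrsim n\tau^{d/2}$. Both claims in \eqref{second} follow.

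\step5 Conclusion. Put $C_4:=C_2+C_3$, and fix $L=L(\eta)$ so large that \eqref{first} and \eqref{second} imply
\[
\tilde\lambda(Y_{t-C_4\tau})\ge(1+\eta)\,\tilde\lambda(Y_t)\qquad\text{for }t\ge(C_4+1)\tau.
\]
Since $x_1\in X_{M/3}$, \eqref{second} gives $\tilde\lambda(Y_{M/3-C_3\tau})\gtrsim\tau^{d/2}$. Starting from this level, we can apply the last inequality at least $1/(C\sigma)$ times when $\sigma$ is small. We obtain
\[
(1+\eta)^{1/(C\sigma)}\tau^{d/2}\lesssim\tilde\lambda(O)\lesssim\sigma^{-d/(2s)}\tau^{d/2}.
\]
This is false for small $\sigma$. Hence $\Phi<LR_c^2/\sigma$ on $K_0$.
\end{proof}

\subsection{Sparsity and H\"older estimates}
\begin{proof}[Proof of Theorem \ref{T:MTW}]
Part (i) is Proposition \ref{P:shadow} together with its symmetric version.

Let $x\in K_0$. For a small fixed $h>0$, the dual section $\{\tilde D(x,\cdot)\le h\}$ lies in a fixed compact subset of $\intr\Omega_1$, where (i) applies. Outside this section we use Lemma \ref{L:crude}. This gives
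\begin{equation}\label{upper}
\xi(x,\cdot)\le CR_c^2-\tfrac12\tilde D(x,\cdot)\qquad\text{on }\Omega_1.
\end{equation}

For $p>1$, it follows that $\cS_x\subset\{\tilde D(x,\cdot)\le CR_c^2\}$. By Proposition \ref{P:sections},
\[
\mu(\cS_x)\lesssim R_c^d,\qquad\cS_x\subset B(\tilde T(x),CR_c^{2\beta}).
\]
By \eqref{upper}, the density of $\pi_x$ is $\lesssim R_c^{-d}$, so $\mu(\cS_x)\gtrsim R_c^d$. Since $\tilde T$ is H\"older continuous, (ii) follows.

Next, at points of differentiability in $K_0$,
\[
|\nabla f(x)-\nabla_xc(x,\tilde T(x))|\lesssim R_c^{2\beta}.
\]
For $p>1$ this follows from \eqref{comp} and the bound on $\cS_x$. For $p=1$ it follows from \eqref{grad} and \eqref{upper}, using $|y-\tilde T(x)|\lesssim\tilde D(x,y)^\beta$ and the volume bound for dual sections. This proves the first estimate in (iii).

Finally, let $p<2$. Then $F'$ is H\"older continuous on each half-line $(-\infty,C]$, with some exponent $\beta'\in(0,1]$. By the implicit function theorem, $f$ is $C^1$ and
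\[
\nabla f(x)=\frac{\int\nabla_xc\,F'(\xi/R_c^2)\dd\mu}{\int F'(\xi/R_c^2)\dd\mu}.
\]
On $K_0\times\Omega_1$ we have $\xi\le CR_c^2$, and hence $F\lesssim F'$ at $\xi/R_c^2$. The denominator is therefore $\gtrsim R_c^d$ by \eqref{schr}. As $\xi$ is uniformly Lipschitz, we obtain for $x,x'\in K_0$
\[
|\nabla f(x)-\nabla f(x')|\lesssim R_c^{-d-2}|x-x'|^{\beta'}.
\]
We use this bound when $|x-x'|^{\beta'/2}\le R_c^{d+2}$, and the first estimate in (iii) otherwise. After decreasing $\beta$, this gives the uniform $C^{0,\beta}$ bound.
\end{proof}

\end{document}
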